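\documentclass[a4paper,12pt,leqno]{amsart}
\usepackage{amssymb,amsmath,mathtools}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\def\C{\mathbb C}
\def\Z{\mathbb Z}
\def\P{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cP}{\mathcal P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cJ}{\mathcal J}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Fl}{Fl}
\DeclareMathOperator{\GL}{GL}

\begin{document}

\title{Structure sheaves of Hessenberg varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Abe, Fujita and Zeng proved that the structure sheaf of an irreducible regular Hessenberg variety over $\C$ has no higher cohomology. We extend this to all Hessenberg spaces and to every characteristic. We also prove it for the Hessenberg scheme of any element, regular or not, provided that the scheme has the expected dimension. We then show that the vanishing fails for arbitrary elements, for both natural scheme structures. There is a semisimple Hessenberg variety for $\GL_{22}(\C)$ with $H^{44}(\cO)\neq0$, and a semisimple Hessenberg scheme for $\GL_{35}(\C)$ with $H^{81}(\cO)\ne0$.
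\end{abstract}

\maketitle

\section{Introduction}

The Hessenberg varieties of De Mari, Procesi and Shayman \cite{DMPS} form a class of subvarieties of the flag variety. It includes the Springer fibers, the Peterson variety and the toric variety of the Weyl chambers. Their topology and singularities have been studied well beyond the regular case (e.g.\ \cite{Precup}, \cite{IP}, \cite{GP}), whereas work on their coherent cohomology has concentrated on regular elements. In this paper, we ask how far the higher cohomology of the structure sheaf continues to vanish.

Let $G$ be a connected reductive group over an algebraically closed field $\Bbbk$, let $B$ be a Borel subgroup, and let $\mathfrak g\supseteq\mathfrak b$ be their Lie algebras. An element $x\in\mathfrak g$ and a Hessenberg space $H\supseteq\mathfrak b$ determine the Hessenberg variety
\[
X(x,H)=\{gB\in G/B\mid \Ad(g^{-1})x\in H\},
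\]
which we take with its reduced structure. The same equations define the Hessenberg scheme $\cZ(x,H)$. Its expected dimension is $\dim H/\mathfrak b$. We call $x$ regular if its centralizer in $\mathfrak g$ has dimension equal to the rank of $G$.

Abe, Fujita and Zeng \cite[Theorems 1.1 and 1.2]{AFZ} considered the case where $\Bbbk=\C$, the element $x$ is regular, and
\begin{equation}\label{dagger}
H\text{ contains the root spaces of all negative simple roots.}\tag{$\dagger$}
\end{equation}
They proved that $\cZ(x,H)$ is then reduced and that its structure sheaf has no higher cohomology. Later vanishing theorems allow other line bundles but keep $x$ regular. In type $A$, nef line bundles on regular semisimple Hessenberg varieties were treated in \cite{AFZ2} in the weak Fano case and by Brosnan, Hong and Lee \cite{BHL} in general. The latter paper also covers ample line bundles in positive characteristic. Ghosh and Saha \cite{GS} treat ample line bundles for all regular $x$ and certain $H$.

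Our first result weakens each of the three hypotheses of \cite{AFZ}.

\begin{theorem}\label{thm:vanishing}
Let $\Bbbk$ have any characteristic, let $H$ be any Hessenberg space, and write $X=X(x,H)$ and $\cZ=\cZ(x,H)$.
\begin{enumerate}
\item If $x$ is any element with $\dim X=\dim H/\mathfrak b$, then $H^i(\cZ,\cO_{\cZ})=0$ for $i>0$.
\item If $x$ is regular, then $H^i(X,\cO_X)=H^i(\cZ,\cO_{\cZ})=0$ for $i>0$. If moreover \eqref{dagger} holds, then $\cZ$ is reduced.
\item If $\Bbbk=\C$ and $x$ is arbitrary, then the map $H^i(X;\C)\to H^i(X,\cO_X)$ is zero for $i>0$. Hence $H^i(X,\cO_X)=0$ for $i>0$ whenever $X$ has Du Bois singularities.
\end{enumerate}
\end{theorem}

The proof is short. It follows the strategy of \cite{AFZ}, with a characteristic-free substitute for the Borel--Weil--Bott theorem.

Theorem \ref{thm:vanishing} suggests that the word ``regular'' might simply be deleted from the theorem of \cite{AFZ}. Indeed, part (3) says that there is no topological obstruction to this. Most of this paper is devoted to disproving that statement. It fails already for diagonalizable matrices and for a Hessenberg variety defined by two conditions.

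\begin{theorem}\label{thm:variety}
Let $x\in\mathfrak{gl}_{22}(\C)$ be diagonalizable with eigenvalue multiplicities $4,4,4,3,3,2,2$. Then the Hessenberg variety
\[
X=\{V_\bullet\in\Fl(\C^{22})\mid xV_7\subseteq V_{10},\ xV_{12}\subseteq V_{15}\}
\]
satisfies $H^{44}(X,\cO_X)\neq0$.
\end{theorem}

Using the scheme $\cZ(x,H)$ in place of $X(x,H)$ does not repair the statement.

\begin{theorem}\label{thm:scheme}
Let $x\in\mathfrak{gl}_{35}(\C)$ be diagonalizable with eleven double and thirteen simple eigenvalues. Then the Hessenberg scheme $\cZ\subset\Fl(\C^{35})$ defined by
\[
xV_9\subseteq V_{11},\quad xV_{11}\subseteq V_{12},\quad xV_{21}\subseteq V_{24},\quad xV_{24}\subseteq V_{27}
\]
satisfies $H^{81}(\cZ,\cO_{\cZ})\neq0$.
\end{theorem}

Both Hessenberg spaces satisfy \eqref{dagger}. To our knowledge, these are the first Hessenberg varieties or schemes shown to have higher cohomology of the structure sheaf. A related phenomenon, for the reduced fiber of a resolution of a rational singularity, was found by Burke \cite{Burke}.

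The two proofs have a common outline. Near a suitable projective subvariety $S$, the Hessenberg scheme is a family of cones over $S$. Cramer's rule produces an equation of the reduced cones in the first example, and a syzygy of the cones in the second. Its coefficients have such high degree on $S$ that it spans a line bundle with higher cohomology. This gives a class on a neighborhood of $S$. We show that the class can be supported on $S$, so that it extends globally.

Our results do not classify the pairs $(x,H)$ for which vanishing holds. In particular, we do not know whether it holds for all nilpotent $x$, or whether Theorem \ref{thm:vanishing}(1) also holds for the reduced variety.

\section{Background and notation}

Fix a maximal torus $T\subset B$ with Weyl group $W$. Let $\Phi\supset\Phi^+\supset\Delta$ be the sets of roots, positive roots and simple roots. Let $\rho$ be half the sum of the positive roots, and put $\mathfrak n=\bigoplus_{\alpha\in\Phi^+}\mathfrak g_\alpha$. We write $\mu\preceq\nu$ if $\nu-\mu$ is a sum of positive roots. A \textbf{Hessenberg space} is a subspace
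\[
H=\mathfrak b\oplus\bigoplus_{\alpha\in\Phi_H^+}\mathfrak g_{-\alpha},
\]
where $\Phi_H^+$ is a lower ideal of $(\Phi^+,\preceq)$. As in \cite{AFZ}, $\cZ(x,H)$ is the zero scheme of the section $gB\mapsto[g,\Ad(g^{-1})x]$ of $G\times_B(\mathfrak g/H)$. It is non-empty because $x$ lies in a Borel subalgebra. Each of its components has dimension at least $|\Phi_H^+|$.

For a character $\lambda$ of $T$, let $\mathcal L_\lambda$ be the sheaf of sections of $G\times_B\Bbbk_\lambda^*$. The dual of $G\times_B(\mathfrak g/H)$ is filtered by the $\mathcal L_{-\alpha}$ with $\alpha\in\Phi^+\setminus\Phi_H^+$.

For $G=\GL(V)$, the scheme $\cZ(x,H)$ is defined by the vanishing of maps $V_i\to V/V_j$ induced by $x$. It is the preimage of a subscheme $Z$ of the partial flag variety that records only the subspaces occurring in these conditions. The projection is a locally trivial fibration in products of flag varieties. Hence
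\[
H^i(\cZ(x,H),\cO)=H^i(Z,\cO),\qquad H^i(X(x,H),\cO)=H^i(Z_{\rm red},\cO).
\]
We work with $Z$ in Sections \ref{sec:variety} and \ref{sec:scheme}.

We identify vector bundles with their sheaves of sections, and $\P(N)$ denotes the bundle of lines in $N$. We abbreviate $(\det N)^{\otimes a}$ to $\det N^a$. We use Bott's theorem and the spectral sequence for the direct image of a Koszul complex as in \cite[Chapters 4 and 5]{Weyman}.

\section{Vanishing theorems}

In this section, we prove Theorem \ref{thm:vanishing}. The first lemma is a known consequence of Andersen's strong linkage principle (see \cite[II.6]{Jantzen}). We include a direct proof in the style of Demazure \cite{Demazure}.

\begin{lemma}\label{lem:bott}
If $\gamma$ is a sum of $p$ distinct positive roots, then $H^i(G/B,\mathcal L_{-\gamma})=0$ for $i\ne p$.
\end{lemma}

\begin{proof}
Let $\mathcal C$ be the set of elements of $\rho+\Z\Phi$ in the convex hull of $W\rho$. We claim the following for $\nu\in\mathcal C$. If $\nu\notin W\rho$, then $\mathcal L_{\nu-\rho}$ has no cohomology. If $\nu=w\rho$, then it has cohomology only in degree $\ell(w)$.

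We use induction on the height of $\rho-\nu$. If $\langle\nu,\alpha^\vee\rangle>0$ for all $\alpha\in\Delta$, then $\nu-\rho$ is dominant and $\nu\preceq\rho$. So $\nu=\rho$, and the claim is the vanishing of the higher cohomology of $\cO_{G/B}$.

Otherwise, choose $\alpha\in\Delta$ with $m=-\langle\nu,\alpha^\vee\rangle\ge0$, and let $q\colon G/B\to G/P_\alpha$ be the corresponding $\P^1$-bundle. Then $q_*\mathcal L_{\nu-\rho}=0$, and $q^*R^1q_*\mathcal L_{\nu-\rho}$ is filtered by the $\mathcal L_{\nu+j\alpha-\rho}$ with $1\le j\le m$ \cite[II.5.2]{Jantzen}. This settles the case $m=0$. For $0<j<m$, the weight $\nu+j\alpha$ lies in $\mathcal C$ and is shorter than $\nu$, so it is not in $W\rho$. For $m>0$, the induction hypothesis therefore gives $H^i(\mathcal L_{\nu-\rho})\cong H^{i-1}(\mathcal L_{s_\alpha\nu-\rho})$, and the claim follows.

The weight $\rho-\gamma$ and its $W$-translates have the form $\frac12\sum_{\alpha\in\Phi^+}\pm\alpha\preceq\rho$. Hence $\rho-\gamma\in\mathcal C$. If $\rho-\gamma=w\rho$, then pairing with $w\rho$ shows that the $p$ roots are exactly those in $\Phi^+\cap w(-\Phi^+)$. Thus $p=\ell(w)$.
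\end{proof}

The transversality argument in the next lemma goes back to \cite{DLP}. It was applied to Hessenberg varieties in \cite{Precup}.

\begin{lemma}\label{lem:regular}
Suppose that $x\in\mathfrak b$ and $[\mathfrak b,x]=\mathfrak n$. Then $\cZ(x,H)$ has dimension $|\Phi_H^+|$, and it is reduced if \eqref{dagger} holds.
\end{lemma}

\begin{proof}
By the hypothesis, the map $B\to x+\mathfrak n$, $b\mapsto\Ad(b^{-1})x$, is smooth. For $w\in W$, the affine subspace $(x+\mathfrak n)\cap\Ad(w)H$ has codimension $|\{\alpha\in\Phi^+\setminus\Phi_H^+\mid w\alpha\prec0\}|$. Its preimage in $B$ is also the preimage of $\cZ(x,H)$ under the smooth surjection $B\to BwB/B$. Hence $\cZ(x,H)\cap BwB/B$ is empty or smooth of dimension $|\{\alpha\in\Phi_H^+\mid w\alpha\prec0\}|$. It follows that $\cZ(x,H)$ is a local complete intersection of dimension $|\Phi_H^+|$. Under \eqref{dagger}, only the open Bruhat cell attains this dimension. So $\cZ(x,H)$ is generically smooth and Cohen--Macaulay, and therefore reduced.
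\end{proof}

\begin{proof}[Proof of Theorem $\ref{thm:vanishing}$]
(1) The Koszul complex of the defining section resolves $\cO_{\cZ}$. By Lemma \ref{lem:bott}, its $p$-th term has cohomology only in degree $p$.

(2) If a conjugate $x'$ of $x$ lies in $\mathfrak b$, then $[\mathfrak b,x']\subseteq\mathfrak n$ has dimension at least $\dim\mathfrak b-\dim T$. So $[\mathfrak b,x']=\mathfrak n$. Lemma \ref{lem:regular} and (1) now give the assertions about $\cZ$.

To treat $X$, let $P\supseteq B$ be the parabolic subgroup attached to $\Delta\cap\Phi_H^+$, with Levi subalgebra $\mathfrak l$. Since $H\subseteq\operatorname{Lie}P$, every point in the image of $X\to G/P$ can be written as $gP$ with $x'=\Ad(g^{-1})x\in\mathfrak b$. The variety $X(x,\mathfrak b)$ is finite by Lemma \ref{lem:regular}, so this image is finite. The reduced fiber over $gP$ is the Hessenberg variety $X(\bar x,H\cap\mathfrak l)$ of the Levi subgroup, where $\bar x$ is the image of $x'$ in $\mathfrak l$. We have $[\mathfrak b\cap\mathfrak l,\bar x]=\mathfrak n\cap\mathfrak l$, and $H\cap\mathfrak l$ satisfies \eqref{dagger}. So Lemma \ref{lem:regular} and (1) apply to each fiber.

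(3) The family $\pi\colon G\times_BH\to\mathfrak g$ is cut out in $G/B\times\mathfrak g$ by a regular section. Its Koszul complex and Lemma \ref{lem:bott} give $R^i\pi_*\cO=0$ for $i>0$. The same holds in the analytic category. By proper base change, $H^i(X;\C)=(R^i\pi_*\C)_x$. Thus the map to $H^i(X,\cO_X)$ factors through $(R^i\pi_*\cO)_x=0$. This map is surjective when $X$ is Du Bois \cite{DuBois}.
\end{proof}

The exponential sequence now extends half of \cite[Corollary 5.3]{AFZ} to all elements.

\begin{corollary}
For every complex Hessenberg variety $X$, the first Chern class $\Pic(X)\to H^2(X;\Z)$ is surjective.
\end{corollary}

\section{Local equations}\label{sec:local}

From now on, $\Bbbk=\C$. In this section, we set up the coordinates used in both examples. They give a block version of the patch ideals of \cite{IP}.

Let $V=M\oplus D_1\oplus\dots\oplus D_r$. Suppose that $x$ acts on the $D_i$ by distinct scalars $\lambda_i$, and on $M$ by a diagonalizable operator $s$ having no $\lambda_i$ as an eigenvalue. Write $\dim D_i=a_i+a_i'$ and put
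\[
Y=\prod_{i}\Gr(a_i,D_i),\qquad k=\sum_i a_i,\qquad l=k+\dim M.
\]
Let $A_i\subset D_i$ and $A_i'=D_i/A_i$ be the tautological bundles, and put
\[
A=\bigoplus_iA_i,\qquad A'=\bigoplus_iA_i',\qquad E=\bigoplus_i\Hom(A_i,A_i').
\]
In terms of the Pl\"ucker line bundles, $\det A^{-1}\cong\det A'\cong\cO(1,\dots,1)$ and $\det E\cong\cO(\dim D_1,\dots,\dim D_r)$. We embed $Y$ in $\Fl(k,l;V)$ by the flag $A\subset A\oplus M$.

Choose a point of $Y$ and a complement to each $A_i$ in $D_i$, so that $V=A\oplus M\oplus A'$. The translates of the flag $A\subset A\oplus M$ by block lower unitriangular matrices $g$ form an open set $\Omega\subset\Fl(k,l;V)$. We call $\Omega$ a \textbf{chart}, and we use the same word for its preimage in a Hessenberg scheme. Write
\[
g=\begin{pmatrix}1&0&0\\ \phi_1&1&0\\ \phi_3&\phi_2&1\end{pmatrix},\qquad
g^{-1}xg=x+\begin{pmatrix}0&0&0\\ y_1&0&0\\ y_3&y_2&0\end{pmatrix}.
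\]
For a map $\phi\colon A\to A'$, let $\phi_{ii}$ be its component in $\Hom(A_i,A_i')$.

\begin{lemma}\label{lem:chart}
The coordinates $(\phi_3)_{ii},y_1,y_2,y_3$ identify $\Omega$ with the product of $Y\cap\Omega$ and the scheme of triples $(y_1,y_2,y_3)$ satisfying
\begin{equation}\label{eq:local}
\bigl(y_3+y_2(\lambda_i-s)^{-1}y_1\bigr)_{ii}=0\qquad(1\le i\le r).
\end{equation}
\end{lemma}

\begin{proof}
We have
\[
y_1=s\phi_1-\phi_1x,\qquad y_2=x\phi_2-\phi_2s,\qquad y_3+\phi_2y_1=x\phi_3-\phi_3x.
\]
These equations determine $\phi_1$, $\phi_2$ and the off-diagonal blocks of $\phi_3$. They do not involve the blocks $(\phi_3)_{ii}$, which are coordinates on $Y\cap\Omega$. The remaining conditions are $(y_3+\phi_2y_1)_{ii}=0$. Substituting for $\phi_2$ gives \eqref{eq:local}.
\end{proof}

The matrix $g$ identifies refinements of $V_k\subset V_l$ with flags in $A$, $M$ and $A'$. The maps
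\[
V_k\to V/V_l,\qquad V_k\to V/V_k,\qquad V_l\to V/V_l
\]
induced by $x$ do not depend on the chart. They are represented by $y_3$, $(y_1,y_3)$ and $(y_3,y_2)$, through identifications that are canonical along $Y$. Give $y_1$ and $y_2$ degree $1$, and give $y_3$ degree $2$. It follows that a change of chart alters each $y_j$ only by terms of higher degree. Thus the filtration by degree, and the description \eqref{eq:local} of its associated graded algebra, are independent of the chart.

\section{A Hessenberg variety with higher cohomology}\label{sec:variety}

In this section, we prove Theorem \ref{thm:variety}. After subtracting a scalar from $x$, we are in the setting of Section \ref{sec:local} with $\dim M=2$, $s=0$ and
\[
(a_i,a_i')=(2,2),\ (2,2),\ (2,2),\ (2,1),\ (1,2),\ (1,1).
\]
So $k=10$, $l=12$ and $\operatorname{rank}E=\dim Y=17$. Let $Z\subset\Fl(7,10,12,15;V)$ be the scheme defined by the two conditions of the theorem. In this section, we write $X=Z_{\rm red}$.

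\subsection{A family of matrix pencils}
The preimage of $Y$ in $Z$ is the smooth projective variety
\[
S=\Gr(7,A)\times_Y\Gr(3,A').
\]
It carries the rank $3$ bundles $Q=V_{10}/V_7$ and $Q'=V_{15}/V_{12}$, with natural maps $w_i\colon A_i\to Q$ and $u_i\colon Q'\to A_i'$. In a chart, the Hessenberg conditions say that
\[
y_1\in\Hom(Q,M),\qquad y_2\in\Hom(M,Q'),\qquad y_3\in\Hom(Q,Q').
\]
Let $\cP=\Hom(Q,Q')^{\oplus2}$ be the rank $18$ bundle of pencils $P(t)=P_0+tP_1$, and define
\[
\epsilon\colon\cP\to E,\qquad \epsilon(P)=\bigl(u_iP(\lambda_i)w_i\bigr)_{1\le i\le 6}.
\]
Then \eqref{eq:local} reads
\begin{equation}\label{eq:pencil}
\epsilon(P)=0,\qquad\text{where } P(t)=y_2y_1+ty_3.
\end{equation}
This pencil satisfies $\det P(0)=0$, because $\dim M=2$. Accordingly, let $\Sigma\subset\P(\cP)$ be the subscheme defined by $\epsilon(P)=0$ and $\det P(0)=0$. Let $S^\circ\subset S$ be the open set where all the $u_i$ and $w_i$ have maximal rank. Its complement has codimension $2$.

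\begin{lemma}\label{lem:pencils}
\begin{enumerate}
\item The scheme $\Sigma$ has codimension $18$ in $\P(\cP)$.
\item It is reduced over $S^\circ$.
\item The map $\epsilon$ is surjective outside a subset of codimension at least $2$ in $S$.
\end{enumerate}
\end{lemma}

\begin{proof}
The assertions may be checked after a smooth surjective base change. So we choose bases of all the bundles and regard $P\in\C^{18}\setminus\{0\}$ and the $u_i,w_i$ as independent variables.

We begin with some facts on pencils. Let $\Theta\subset\C^{18}$ be the scheme defined by the four coefficients of $\det P(t)$. By Kronecker's normal form, a pencil in $\Theta$ maps some subspace of dimension $j$ into a subspace of dimension $j-1$, where $1\le j\le3$. Such pencils have codimension at least
\[
2j(4-j)-j(3-j)-(j-1)(4-j)=4.
\]
Thus the four coefficients form a regular sequence and define a flat map $\C^{18}\to\C^4$.

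The pencils in $\Theta$ having rank at most $1$ at one, two or three given points of $\P^1$ have codimension at least $6$, $8$ or $10$ in $\C^{18}$, respectively. For one point $\lambda$, write $P=C+(t-\lambda)C'$. The rank condition on $C$ has codimension $4$, and for $C\neq0$ the equations of $\Theta$ become the coprime equations $\operatorname{tr}(C\adj C')=\det C'=0$. For two points, the two rank conditions are independent. For three points, $P$ has rank at most $1$ identically, and such pencils form a set of dimension $8$.

(1) If $C$ is a fixed $3\times3$ matrix, then the scheme $\{(u_i,w_i)\mid u_iCw_i=0\}$ is the product of an affine space and a variety of complexes. It is reduced \cite{DS}. Stratifying by the rank of $Cw_i$ gives its codimension:
\[
\begin{array}{c|cccc}
\operatorname{rank}C&3&2&1&0\\ \hline
i=1,2,3&4&3&2&0\\
i=4,5&2&2&1&0\\
i=6&1&1&1&0
\end{array}
\]
Let $17-\delta(P)$ be the sum of these codimensions for $C=P(\lambda_i)$. We must show that the non-zero pencils with $\det P(0)=0$ and $\delta(P)=\delta$ have codimension at least $\delta+1$.

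Suppose first that $P\notin\Theta$. Since $0$ is a root of $\det P$, the coranks of the $P(\lambda_i)$ add up to at most $2$. So $\delta\le2$. Pencils with a corank equal to $2$ have codimension at least $4$. In the remaining case, $\det P$ vanishes at $0$ and at $\delta$ of the $\lambda_i$. This has codimension $\delta+1$ by flatness.

Suppose next that $P\in\Theta$ and that no $P(\lambda_i)$ is zero. Let $e$ be the number of $P(\lambda_i)$ of rank $1$. For $e=0,1,2$ and $e\ge3$, we have $\delta\le3,4,5,8$, and the codimension is at least $4,6,8,10$, respectively.

Finally, suppose that $P=(t-\lambda_i)C'$. If $C'$ has rank $2$, then $\delta\le6$ and the codimension is $10$. If $C'$ has rank $1$, then $\delta\le10$ and the codimension is $13$.

This proves (1). Note that for $P\in\Theta$, the codimension can equal $\delta+1$ only when every $P(\lambda_i)$ has rank $2$.

(2) Over $S^\circ$ and for $i\le3$, the equation $u_iP(\lambda_i)w_i=0$ gives $P(\lambda_i)$ a zero block of size $2\times2$ in suitable bases. So $\det P(\lambda_i)$ lies in the ideal generated by $\epsilon$. Together with $\det P(0)=0$, this shows that $\Sigma|_{S^\circ}$ lies scheme-theoretically over $\Theta$. By the count in (1), each of its components dominates a component of $\Theta$.

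A general pencil in a component of $\Theta$ has rank $2$ at every point of $\P^1$, since the other pencils in $\Theta$ have codimension at least $5$. The entries of $\adj P$ are then binary quadrics without a common zero, so they generate all binary cubics. This means that the differential $\dot P\mapsto\operatorname{tr}(\dot P\adj P)$ of the determinant is surjective. Hence $\Theta$ is generically smooth. The fibers over its generic points are reduced by \cite{DS}. So $\Sigma|_{S^\circ}$ is a generically reduced local complete intersection, and it is reduced.

(3) Let $\Sigma'\subset\P(\cP)|_{S^\circ}$ be the zero locus of $\epsilon$. Its components have dimension at least $\dim S$, so none of them lies in $\Sigma$. On $\Sigma'\setminus\Sigma$, the polynomial $\det P$ is a non-zero multiple of $(t-\lambda_1)(t-\lambda_2)(t-\lambda_3)$. Such pencils form a single $\GL_3\times\GL_3$-orbit, of codimension $3$.

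Fix a pencil in this orbit. For $i\le3$, the equation $u_iP(\lambda_i)w_i=0$ says that $\operatorname{im}w_i$ contains the line $\ker P(\lambda_i)$ and that $\ker u_i=P(\lambda_i)(\operatorname{im}w_i)$. For $i\ge4$, the matrix $P(\lambda_i)$ is invertible. In both cases the solutions of maximal rank form an irreducible set, and the total codimension is $14$. Hence $\Sigma'$ is irreducible of dimension $\dim S$. Its fibers over $S^\circ$ are the non-empty projective spaces $\P(\ker\epsilon)$. They are therefore single points outside a subset of codimension at least $2$.
\end{proof}

\subsection{Direct images}
Let $p\colon\P(\cP)\to S$ be the projection, a $\P^{17}$-bundle. Put
\[
\Lambda=\det Q\otimes\det Q'^{-1},\qquad
\Xi=\det\cP\otimes\det E^{-1}\otimes\Lambda=\det Q^{-5}\otimes\det Q'^{\,5}\otimes\det E^{-1}.
\]
Let $L$ and $\cD$ be the kernel and cokernel of $\epsilon\colon\cP\otimes\Xi\to E\otimes\Xi$. By Lemma \ref{lem:pencils}(3), $L$ is a line bundle, and taking determinants gives
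\begin{equation}\label{eq:L}
L=\det Q^{-11}\otimes\det Q'^{\,11}\otimes\det E^{-2}.
\end{equation}
Let $\cA$ be the image of $\cP^*\to p_*\cO_\Sigma(1)$.

\begin{lemma}\label{lem:direct}
\begin{enumerate}
\item The map $\Sym^d\cP^*\to p_*\cO_\Sigma(d)$ is surjective for $d\ge2$, and its cokernel for $d=1$ is $\cD$.
\item The map $\cA\to p_*\cO_{\Sigma_{\rm red}}(1)$ is injective.
\item The connecting map $H^{43}(S,\cD)\to H^{44}(S,\cA)$ is non-zero.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma \ref{lem:pencils}(1), the Koszul complex of $E^*(-1)\oplus\Lambda(-3)\to\cO$ resolves $\cO_\Sigma$. Twist it by $\cO(d)$ with $d\ge1$. A summand has a higher direct image only if its twist is at most $-18$, and then only $R^{17}p_*$ is non-zero. For $d\ge3$ there is no such summand. For $d=2$ there is one, in degree $-18$, and it does not affect surjectivity. For $d=1$ there are two,
\[
\textstyle\bigwedge^{17}E^*\otimes\Lambda(-19)\longrightarrow\bigwedge^{16}E^*\otimes\Lambda(-18),
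\]
in degrees $-18$ and $-17$. Applying $R^{17}p_*$ to this map gives $\epsilon\colon\cP\otimes\Xi\to E\otimes\Xi$. Hence $\cO_\Sigma(1)$ has no higher direct images, and there is an exact sequence
\[
0\to L\to\cP^*/E^*\to p_*\cO_\Sigma(1)\to\cD\to0.
\]
This proves (1).

The kernel of $\cP^*\to\cA$ is an extension of $L$ by $E^*$, so it is locally free. Therefore $\cA$ has no non-zero section supported on $S\setminus S^\circ$. Now (2) follows from Lemma \ref{lem:pencils}(2).

For (3), we apply Bott's theorem to $f\colon S\to Y$, which has relative dimension $42$. The bundles $\cP^*$ and $E^*$ have no higher direct images. So they have no cohomology above degree $\dim Y=17$. On $\Gr(7,10)$, the bundles $\det Q^{-5}$ and $Q^*\otimes\det Q^{-5}$ have no cohomology at all. Hence neither do $E\otimes\Xi$ and $\cP\otimes\Xi$ on $S$. The Koszul complex now shows that $H^i(S,p_*\cO_\Sigma(1))=0$ for $i>17$. Therefore the connecting maps give
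\[
H^{43}(S,\cD)\cong H^{44}(S,\cA)\cong H^{45}(S,L).
\]

We have $\omega_{S/Y}=\det Q^{-10}\otimes\det A^3\otimes\det Q'^{\,10}\otimes\det A'^{-3}$. By \eqref{eq:L} and relative duality, the only non-zero direct image of $L$ is
\[
R^{42}f_*L\cong\textstyle\bigwedge^3A^*\otimes\bigwedge^3A'\otimes\cO(-2,-2,-2,0,0,2).
\]
The bundle $\bigwedge^3A^*\otimes\bigwedge^3A'$ has the direct summand $\bigotimes_{i\le3}(A_i^*\otimes A_i')$. On $\Gr(2,4)$, we have $A_i^*\otimes A_i'\otimes\cO(-2)\cong\Omega^1$. So $R^{42}f_*L$ has the direct summand
\[
\Omega^1\boxtimes\Omega^1\boxtimes\Omega^1\boxtimes\cO\boxtimes\cO\boxtimes\cO(2),
\]
whose $H^3$ is non-zero. Thus $H^{45}(S,L)\ne0$.
\end{proof}

Let $\psi$ be a local section of $p_*\cO_\Sigma(1)$. On a chart of $X$, it defines a function $\psi(P)$ of the pencil in \eqref{eq:pencil}, where we set $\psi(0)=0$. This function is clearly regular where $P\ne0$. The locus $P=0$ is not complete, so we need the following sharper statement.

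\begin{lemma}\label{lem:support}
The function $\psi(P)$ is regular outside $S$.
\end{lemma}

\begin{proof}
On $\P(\cP)$, let $\mathcal F$ be the cokernel of the injective map
\[
\adj P(0)\colon Q'\otimes\Lambda(-2)\to Q.
\]
It is a Cohen--Macaulay sheaf annihilated by $\det P(0)$. By Lemma \ref{lem:pencils}(1), the $17$ components of $\epsilon$ form a regular sequence on $\mathcal F$. So the tensor product of this two-term complex with the Koszul complex of $\epsilon$ resolves $\mathcal F|_\Sigma$. After twisting by $\cO(1)$, only the last term has a higher direct image, and that term lies in degree $-18$. Hence $Q\otimes\cP^*\to p_*(\mathcal F|_\Sigma(1))$ is surjective.

Let $v$ be a local section of $Q$. By this surjectivity, there is locally on $S$ a linear map $\tau\colon\cP\to Q$ such that
\[
\psi(P)v-\tau(P)\in\operatorname{im}\adj P(0)\qquad\text{for all }[P]\in\Sigma.
\]
We have $y_1\adj(y_2y_1)=0$. Indeed, this follows from $\det(y_2y_1)=0$ when $y_2$ is injective, and then for all matrices by continuity. Therefore
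\[
\psi(P)\,y_1(v)=y_1(\tau(P))
\]
on $X$, including at the points where $P=0$. It follows that $\psi(P)$ is regular where $y_1\ne0$. The transposed argument applies where $y_2\ne0$. Where $y_3\ne0$, we have $P\ne0$.
\end{proof}

\subsection{Construction of the class}

\begin{proof}[Proof of Theorem $\ref{thm:variety}$]
Let $Z^\circ\subset Z$ and $X^\circ\subset X$ be the unions of all the charts. The group $K=\GL(M)$ preserves each chart, where it acts only on $y_1$ and $y_2$. By the fundamental theorems of invariant theory, the quotient of a chart of $Z$ is the cone in $\cP$ defined by $\epsilon(P)=\det P(0)=0$.

Each chart is the non-vanishing locus of a product of two Pl\"ucker coordinates, and $K$ acts on all these products by the same character. So the intersection of two charts is the non-vanishing locus of an invariant function on either one. The quotients therefore glue to an affine morphism $q\colon Z^\circ\to\bar Z$. For $\bar X=\bar Z_{\rm red}$, the sheaf $\cO_{\bar X}=(q_*\cO_{X^\circ})^K$ is a direct summand of $q_*\cO_{X^\circ}$.

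Let $\cJ$ be the ideal of $S$ in $\bar Z$. By the last paragraph of Section \ref{sec:local}, the exceptional divisor of the blow-up of $\cJ$ is $\Sigma$. Let $\widetilde{\cJ}$ be the direct image on $\bar Z$ of the ideal of this divisor. In a chart,
\[
\widetilde{\cJ}=\bigoplus_{d\ge1}p_*\cO_\Sigma(d).
\]
Let $\cJ_0$ be the image of $\cJ\to\widetilde{\cJ}$. By Lemma \ref{lem:direct}(1), restriction to the exceptional divisor gives a commutative diagram with exact rows:
\[
\begin{array}{ccccccccc}
0&\to&\cJ_0&\to&\widetilde{\cJ}&\to&\cD&\to&0\\
&&\downarrow&&\downarrow&&\|\\
0&\to&\cA&\to&p_*\cO_\Sigma(1)&\to&\cD&\to&0.
\end{array}
\]
By Lemma \ref{lem:direct}(3), there is $\theta\in H^{43}(\cD)$ whose coboundary $\eta\in H^{44}(\cJ_0)$ has non-zero image in $H^{44}(\cA)$.

The kernel of $\cJ\to\cJ_0$ is nilpotent, so $\cJ_0$ maps to $\cO_{\bar X}$. By Lemma \ref{lem:direct}(2), there is an exact sequence
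\[
0\to\cA\to\cO_{\bar X}/\cJ^2\cO_{\bar X}\to\cO_S\to0.
\]
Since $H^{43}(S,\cO_S)=0$, the image of $\eta$ in the cohomology of the middle term is non-zero. Hence its images in $H^{44}(\bar X,\cO_{\bar X})$ and in $H^{44}(X^\circ,\cO_{X^\circ})$ are non-zero.

It remains to extend this class to $X$. Let $j\colon X\setminus S\to X$ be the inclusion. The subvariety $S$ is nowhere dense in $X$, since each chart contains the locus $y_2=y_3=0$. So there is an exact sequence
\begin{equation}\label{eq:localcoh}
0\to\cO_X\to j_*\cO_{X\setminus S}\to\mathcal H\to0,
\end{equation}
with $\mathcal H$ supported on the closed subset $S\subset X^\circ$. By Lemmas \ref{lem:direct}(1) and \ref{lem:support}, pulling back functions maps the first row of the diagram to the direct image under $q$ of \eqref{eq:localcoh} restricted to $X^\circ$. So $\theta$ gives an element of $H^{43}(X^\circ,\mathcal H)=H^{43}(X,\mathcal H)$. Its coboundary in $H^{44}(X,\cO_X)$ restricts to the image of $\eta$ on $X^\circ$, and is therefore non-zero.
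\end{proof}

If we do not insist on \eqref{dagger}, the example passes to all groups of large rank.

\begin{corollary}
Every complex simple Lie algebra of rank at least $22$ has a semisimple Hessenberg variety $X$ with $H^{44}(X,\cO_X)\neq0$.
\end{corollary}

\begin{proof}
Choose a parabolic subgroup $P\supset B$ whose Levi subgroup has type $A_{21}$. Take $\Phi_H^+$ inside this root subsystem and $x\in\operatorname{Lie}T$ as in Theorem \ref{thm:variety}. Add to $x$ a general central element of the Levi subalgebra. Then the base point of $G/P$ is an isolated zero of the vector field defined by $x$. So the variety of Theorem \ref{thm:variety} is open and closed in $X(x,H)$.
\end{proof}

\section{A Hessenberg scheme with higher cohomology}\label{sec:scheme}

In this section, we prove Theorem \ref{thm:scheme}. We use Section \ref{sec:local} with $r=11$, $a_i=a_i'=1$ and $\dim M=13$, where $s$ has distinct eigenvalues. So $Y=(\P^1)^{11}$, $k=11$ and $l=24$. Let $Z\subset\Fl(9,11,12,21,24,27;V)$ be the scheme defined by the four conditions of the theorem.

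\subsection{Eleven bilinear equations}
The preimage of $Y$ in $Z$ is
\[
S=\bigl(\Gr(9,A)\times_Y\Gr(3,A')\bigr)\times\Fl(1,10;M).
\]
The projection $f\colon S\to Y$ has relative dimension $18+24+39=81$. Put
\[
Q=V_{11}/V_9,\quad C=V_{12}/V_{11},\quad C'=V_{24}/V_{21},\quad Q'=V_{27}/V_{24}.
\]
Let $N=\Hom(Q,C)$ and $N'=\Hom(C',Q')$. These bundles have ranks $2$ and $9$. In a chart, the Hessenberg conditions say that $y_1\in N$, $y_2\in N'$ and $y_3=0$. The equations \eqref{eq:local} become
\begin{equation}\label{eq:bilinear}
(u_iy_2m_i)(y_1w_i)=0\qquad(1\le i\le11).
\end{equation}
Here $w_i\colon A_i\to Q$ and $u_i\colon Q'\to A_i'$ are the natural maps, and $m_i\colon C\to C'$ is induced by $(\lambda_i-s)^{-1}$.

Let $\bigoplus\cA_{a,b}$ be the quotient of $\Sym N^*\otimes\Sym N'^*$ by these equations. In particular, $\cA_{5,1}$ is the cokernel of a map
\[
\Psi\colon E^*\otimes\Sym^4N^*\to\Sym^5N^*\otimes N'^*
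\]
between bundles of ranks $55$ and $54$. Let $p\colon\P(N)\times_S\P(N')\to S$ be the projection. In this section, $\Sigma$ denotes the subscheme of $\P(N)\times_S\P(N')$ defined by \eqref{eq:bilinear}.

\begin{lemma}\label{lem:bilinear}
\begin{enumerate}
\item The scheme $\Sigma$ has codimension $11$.
\item The map $\Psi$ is surjective outside a subset of codimension at least $2$ in $S$.
\end{enumerate}
\end{lemma}

\begin{proof}
We work over a fixed point of $Y$. Let $\sigma$ be the number of non-zero coordinates of the line $C\subset M$ in an eigenbasis of $s$. By Cauchy's determinant formula, $C$ together with any $j$ of the lines $(\lambda_i-s)^{-1}C$ spans a space of dimension $\min(\sigma,j+1)$.

(1) The ambient space is the product of $\Fl(9,10;A)$ and a variety parametrizing the remaining flags and $[y_2]$. On the first factor, the $y_1w_i$ are the homogeneous coordinates pulled back from $\P(A^*)$. So it suffices to show that any $e$ of the forms $u_iy_2m_i$ vanish in codimension at least $e$ on the second factor.

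Regard $y_2$ as a map $M\to A'$, stratify by its rank, and let $R\subset C^\perp$ be its row space. Each stratum fibers homogeneously over the pairs $(C,[y_2])$, and these fiber over the pairs $(C,R)$. For fixed $(C,R)$, the rows of $y_2$ are arbitrary vectors spanning $R$. The $i$-th form is a non-trivial linear condition on the $i$-th row, unless $R$ annihilates $(\lambda_i-s)^{-1}C$. The pairs $(C,R)$ for which $j$ of these conditions are trivial have codimension at least $13-\sigma+\min(\sigma-1,j)\ge j$. This proves (1).

(2) We may assume that $\sigma\ge12$. After choosing bases, we may then regard $w_i\in\C^2$ and $m_i,u_i\in\C^3$ as independent variables, and we may assume that $w_i\ne0$. Put $z_i=m_i\otimes u_i\in\C^9$. View $w_i$ as a binary linear form, with zero $\xi_i\in\P^1$. Then $\Psi$ sends a tuple $(c_i)$ of binary quartics to $\sum c_iw_i\otimes z_i$.

Outside codimension $2$ in the space of $(m,u)$, the following two conditions hold.
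\begin{enumerate}
\item[(a)] Any ten of the $z_i$ span $\C^9$. Indeed, hyperplanes vary in $\P^8$, and each imposes one condition on each $z_i$.
\item[(b)] Any four of the $z_i$ are independent. Indeed, we may assume that the $m_i$ are pairwise independent, that the $u_i$ are pairwise independent, and that any four $m_i$ span $\C^3$. In a relation with $j$ non-zero terms, the ranks of the $m_i$ and of the $u_i$ involved add up to at most $j$. This excludes $j\le4$.
\end{enumerate}
By (a), the relations among the $z_i$ form a plane $\Pi\subset\C^{11}$ on which no coordinate vanishes identically. Let $\zeta_i\in\P(\Pi)$ be the zero of the $i$-th coordinate. By (b), no seven of the $\zeta_i$ coincide.

The kernel of $\Psi$ consists of the $\Pi$-valued binary quintics whose $i$-th coordinate vanishes at $\xi_i$ for all $i$. Equivalently, it is the space of forms of bidegree $(5,1)$ on $\P^1\times\P(\Pi)$ vanishing at the eleven points $(\xi_i,\zeta_i)$. We must show that the locus where this space has dimension at least $2$ has codimension at least $2$.

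First, fix any $(m,u)$ satisfying (a) and (b). Group ten of the indices into five pairs, so that the two $\zeta_i$ in each pair are distinct. Give the two members of each pair the same $\xi_i$, using six distinct values in total. A curve of bidegree $(5,1)$ through the points must contain five vertical lines, and the last point determines the residual line. So the kernel has dimension $1$ for this $\xi$. It therefore suffices to prove, for general $(m,u)$, that the bad $\xi\in(\P^1)^{11}$ have codimension at least $2$.

For general $(m,u)$, any nine $z_i$ are independent, so the $\zeta_i$ are distinct. Two curves of bidegree $(5,1)$ have intersection number $10$. Hence two independent forms in the kernel have a non-constant greatest common divisor.

Suppose that this divisor has bidegree $(a,0)$. The residual forms have at most $10-2a$ common zeros. So at least $2a+1$ of the $\xi_i$ take at most $a$ values, which has codimension at least $a+1\ge2$.

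Suppose instead that it has bidegree $(a,1)$. The residual forms have no common zero, so all eleven points lie on a curve of bidegree $(4,1)$. These curves form a $\P^9$. A curve containing no line $\zeta=\zeta_i$ leaves finitely many choices for $\xi$. If a curve contains such a line, then the other ten $\xi_j$ take at most four values. In both cases the codimension is at least $2$.
\end{proof}

\subsection{Construction of the class}
By Bott's theorem, the bundle $\cA_{4,0}=\Sym^4N^*$ and the source and target of $\Psi$ have no higher direct images under $f$. So they have no cohomology above degree $11$.

\begin{lemma}\label{lem:A51}
We have $H^{81}(S,\cA_{5,1})\ne0$.
\end{lemma}

\begin{proof}
Let $L=\ker\Psi$. By the remark above, $H^{81}(S,\cA_{5,1})\cong H^{83}(S,L)$. By Lemma \ref{lem:bilinear}(2), $L$ is a line bundle, and taking determinants gives
\begin{align*}
L&=\det E^{-5}\otimes\det N^{25}\otimes\det N'^{\,6}\\
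&=\det E^{-5}\otimes\det Q^{-25}\otimes\det Q'^{\,18}\otimes C^{50}\otimes\det C'^{-18}.
\end{align*}
On the other hand,
\[
\omega_{S/Y}\cong\det A^2\otimes\det A'^{-3}\otimes\det Q^{-11}\otimes\det Q'^{\,11}\otimes C^{10}\otimes\det C'^{-12}.
\]
Hence
\[
\omega_{S/Y}\otimes L^{-1}\cong\cO(5,\dots,5)\otimes\det Q^{14}\otimes\det Q'^{-7}\otimes C^{-40}\otimes\det C'^{\,6},
\]
which is relatively ample. By relative duality and the Borel--Weil theorem, the only non-zero direct image of $L$ is $R^{81}f_*L$. It is a non-zero direct sum of copies of
\[
\mathbb S_{(14,14)}A^*\otimes\mathbb S_{(7,7,7)}A'\otimes\cO(-5,\dots,-5),
\]
where $\mathbb S$ denotes a Schur functor. The two Schur functors have the weights $(1,0,3,\dots,3)$ and $(1,2,2,\dots,2)$, respectively. So this bundle has the direct summand $\cO(-3,-3,0,\dots,0)$, whose $H^2$ is non-zero. Thus $H^{83}(S,L)\ne0$.
\end{proof}

For $a,b\ge1$, let $\mathcal K_{a,b}$ be the kernel of $\cA_{a,b}\to p_*\cO_\Sigma(a,b)$.

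\begin{lemma}\label{lem:torsion}
We have $\mathcal K_{a,b}=0$ unless $b=1$ and $a\le8$. Moreover, the map $H^{81}(S,\mathcal K_{5,1})\to H^{81}(S,\cA_{5,1})$ is an isomorphism.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:bilinear}(1), the Koszul complex gives a spectral sequence
\[
\textstyle\bigwedge^jE^*\otimes R^ip_*\cO(a-j,b-j)\ \Longrightarrow\ R^{i-j}p_*\cO_\Sigma(a,b).
\]
The fibers of $p$ are $\P^1\times\P^8$. A non-zero term with $i>0$ has either $i=1$ and $j\ge a+2$, or $i=8$ and $j\ge b+9$, or $i=9$ and both inequalities. So its total degree $i-j$ is at most $-1$. Equality forces $(i,j)=(9,10)$, $b=1$ and $a\le8$. This proves the first assertion. It also shows that $\cO_\Sigma(a,b)$ has no higher direct images and that $\cA_{a,b}\to p_*\cO_\Sigma(a,b)$ is surjective.

Now take $(a,b)=(5,1)$. The Koszul terms with $2\le j\le9$ have no cohomology along the fibers $\P^8$. Those with $j=10,11$ have no cohomology along the factor $\Fl(9,10;A)$, where they are pulled back from $\cO(-5)$ and $\cO(-6)$ on $\P(A^*)=\P^{10}$. The terms with $j=0,1$ push forward to the target and source of $\Psi$. Hence $H^i(S,p_*\cO_\Sigma(5,1))=0$ for $i>11$, and the second assertion follows.
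\end{proof}

\begin{proof}[Proof of Theorem $\ref{thm:scheme}$]
Let $\mathcal I$ be the ideal of $S$ in $Z$, and let $\mathcal N\subset\cO_Z$ be the subsheaf of sections supported on $S$. In a chart, $\cO_Z=\bigoplus\cA_{a,b}$. The parts of bidegree $(a,0)$ and $(0,b)$ contain no non-zero section supported on $S$, so $\mathcal N\subseteq\bigoplus\mathcal K_{a,b}$. Conversely, $\bigoplus\mathcal K_{a,b}$ is an ideal of bounded degree by Lemma \ref{lem:torsion}, so it is supported on $S$. Thus $\mathcal N=\bigoplus_{a\le8}\mathcal K_{a,1}$ in each chart.

The group of scalar automorphisms of $M$ acts on $Z$ and fixes $S$ pointwise. With a suitable choice of sign, it acts on $\cA_{a,b}$ with weight $a-b$. The sheaves $\mathcal N$ and $\cO_Z/\mathcal I^7$ are supported on $S$. So they split into weight spaces, as sheaves of vector spaces. Let $\mathcal N'$ and $\mathcal Q$ be their parts of weight $4$. The $\mathcal I$-adic filtration gives an exact sequence
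\[
0\to\cA_{5,1}\to\mathcal Q\to\cA_{4,0}\to0.
\]
The composite
\[
\mathcal N'\hookrightarrow\cO_Z\to\cO_Z/\mathcal I^7\to\mathcal Q
\]
maps $\mathcal N'$ isomorphically onto $\mathcal K_{5,1}\subset\cA_{5,1}$. By Lemma \ref{lem:torsion} and the vanishing for $\cA_{4,0}$, this composite induces an isomorphism on $H^{81}$. These groups are non-zero by Lemma \ref{lem:A51}. Since the isomorphism factors through $H^{81}(Z,\cO_Z)$, that group is non-zero.
\end{proof}

\end{document}
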